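\documentclass{article}
\usepackage{amssymb,amsmath}

\def\sm{\smallskip}
\newcounter{punct}
\def\punct{\refstepcounter{punct}{\arabic{punct}. }}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\Diff{\mathrm{Diff}}
\def\PSL{\mathrm{PSL}}
\def\SO{\mathrm{SO}}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cH{\mathcal H}
\def\cU{\mathcal U}
\def\frs{\mathfrak s}
\def\la{\langle}
\def\ra{\rangle}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
\bf\large
In dimension at least two, conformally invariant vectors\\
are invariant under all diffeomorphisms
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small We prove that the $\PSL_2(\R)$-spherical representations of the diffeomorphism
group of the circle have no analogs for spheres, or other flag manifolds, of dimension
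$\ge 2$. This follows from a theorem of Howe--Moore type: in dimension $\ge2$, the powers
of a diffeomorphism with a sink tend weakly to zero in every unitary representation,
modulo the vectors fixed by the diffeomorphisms of the basin. As an application, a Lorentz
invariant vector in a unitary representation of the generalized BMS group is fixed by the
whole group.}

\sm

{\bf \punct The problem.} Let $M$ be a closed connected manifold of dimension $n$.
Denote by $\Diff(M)$ the identity component of its group of $C^\infty$-diffeomorphisms,
with the $C^\infty$-topology. A {\it representation} is unitary and, unless the contrary
is stated, strongly continuous.

Let $M=S^n$, and let $K=\SO_0(n+1,1)$ be the conformal group.
{\it Can a representation of $\Diff(S^n)$ have a vector that is fixed by $K$ but not by
$\Diff(S^n)$?}

\sm

For $n=1$ it can. For instance, the Gaussian measure defined by the Sobolev
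$H^{1/2}$-norm on functions modulo constants is M\"obius invariant, and it is
quasi-invariant but not invariant under $\Diff(S^1)$, cf.\ \cite{Seg}. Neretin constructed
whole series of representations with a $\PSL_2(\R)$-fixed vector (\cite{Ner-book},
\S IX.6). He also proved in \cite{Ner} that such a vector is unique up to a factor if the
representation is irreducible and $C^3$-continuous.

For $n\ge 2$ the group $\Diff(M)$ still has a large supply of representations, see
\cite{VGG}, \cite{Ism}. There is no classification, so the question cannot be decided by
inspection. The case $n=2$ has a physical meaning. Here $K$ is the Lorentz group acting on
the celestial sphere, diffeomorphisms are the superrotations of \cite{CL}, and one asks
whether unitarily implemented superrotations can move a Lorentz invariant vacuum.

We know of no earlier answer for any $n\ge2$. The closest result known to us is due to
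Janssens and Niestijl \cite{JN}, who exclude higher-dimensional analogs of another family
of representations of $\Diff(S^1)$, those of positive energy. We show that the answer is
negative for all $n\ge2$. No positivity of energy and no differentiability of vectors is
assumed.

\sm

{\bf \punct Statements.} From now on, $n\ge 2$. For an open set $U$, denote by $D(U)$ the
group of diffeomorphisms joined to the identity by an isotopy supported in a compact subset
of $U$. Given a representation $\rho$ of $\Diff(M)$, let $P_U$ be the orthogonal projection
onto the $D(U)$-fixed vectors. Thus $P_M$ projects onto the vectors fixed by the whole
group.

A {\it sink} of a diffeomorphism $f$ is a periodic orbit, of period $m$ say, at which all
eigenvalues of the differential of $f^m$ have modulus $<1$. Its {\it basin} is the open set
of points attracted to it.

\begin{theorem}\label{t:sink}
Let $W$ be the basin of a sink of $f\in\Diff(M)$. For any representation $\rho$ of
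$\Diff(M)$, the operators $\rho(f^k)(1-P_W)$ tend weakly to $0$ as $|k|\to\infty$.
In particular, each eigenvector of $\rho(f)$ is fixed by $D(W)$.
\end{theorem}

A {\it Morse--Smale} diffeomorphism has finitely many periodic orbits, all hyperbolic, and
their stable manifolds cover $M$, see \cite{Sma}. We use only these properties. Such
diffeomorphisms form a nonempty open subset of $\Diff(M)$. An example is the dilation
$x\mapsto 2x$ of $S^n=\R^n\cup\infty$.

\begin{theorem}\label{t:MS}
Let $f\in\Diff(M)$ be Morse--Smale. For any representation $\rho$ of $\Diff(M)$, the
operators $\rho(f^k)$ tend weakly to $P_M$ as $|k|\to\infty$.
\end{theorem}

\begin{theorem}\label{t:flag}
Let $K$ be a connected semisimple Lie group with finite center, $Q$ a parabolic subgroup,
and $M=K/Q$, $\dim M\ge2$. In any representation of $\Diff(M)$, a $K$-fixed vector is fixed
by $\Diff(M)$. Hence the only irreducible representation with a nonzero $K$-fixed vector is
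the trivial one.
\end{theorem}

{\sc Remark.} a) Theorem \ref{t:flag} covers the conformal groups of spheres, the projective
groups of projective spaces and Grassmannians, and the boundaries of all noncompact rank
one symmetric spaces except the hyperbolic plane.

\sm

b) All three theorems fail for the circle. A counterexample is the constant function in
$L^2$ of the Gaussian measure mentioned above.

\sm

c) Theorem \ref{t:MS} is a counterpart of the Howe--Moore theorem \cite{HM} for simple Lie
groups. It does not follow directly from Mautner's lemma \cite{Mau}. Indeed, conjugating a
diffeomorphism by a homothety shrinks its support, but does not bring its derivative
closer to the identity.
\hfill $\boxtimes$

\sm

Next, we pass from vectors to states and measures.

\begin{theorem}\label{t:state}
Let $\Diff(M)$ act on a von Neumann algebra by automorphisms $\alpha_g$, and let
$g\mapsto\omega\circ\alpha_g$ be norm continuous for each normal functional $\omega$. If a
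normal state is invariant under one Morse--Smale element of $\Diff(M)$, then it is
invariant under $\Diff(M)$.
\end{theorem}

For the algebra of all bounded operators, this covers rays and density matrices in
projective representations. For $L^\infty$, it covers nonsingular actions whose
representation in $L^2$ is continuous. In such an action of $\Diff(S^n)$, {\it a
quasi-invariant probability measure that is conformally invariant is invariant under all
diffeomorphisms.}

\sm

Finally, let $\mathcal T$ be the additive group of smooth real densities of weight $-1/2$
on $S^2$ (supertranslations). The weight is such that $\theta^{-2}$ is an area form for
each positive $\theta\in\mathcal T$. The {\it generalized BMS group} \cite{CL} is
$\Diff(S^2)\ltimes\mathcal T$. A {\it boost} is a M\"obius transformation conjugate to
$z\mapsto\lambda z$, $\lambda>1$.

\begin{theorem}\label{t:BMS}
In any representation of the generalized BMS group, a vector fixed by one boost is fixed
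by the whole group.
\end{theorem}

{\sc Remark.} This is false for the ordinary BMS group $\PSL_2(\C)\ltimes\mathcal T$.
There is a nonzero Lorentz invariant quadratic form $q\ge0$ on $\mathcal T$, see, e.g.,
\cite{BHMP}, Proposition 3.9. The positive definite function $e^{-q}$ gives a Lorentz
invariant vector that is moved by supertranslations. By Theorem \ref{t:BMS}, this
representation cannot be extended to superrotations, even on a larger Hilbert space.
\hfill $\boxtimes$

\sm

{\bf \punct Preliminaries.} Set $G=D(\R^n)$. A sequence of diffeomorphisms or of compactly
supported vector fields {\it converges} if the supports lie in a common compact set and all
derivatives converge uniformly. Continuity and closedness are understood in terms of such
sequences. Denote by $\tau_y$ the translation by $y\in\R^n$. We often use the fact that
$aga^{-1}$ depends only on the restriction of $a$ to the support of $g$.

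We need three standard facts. For the first two, see \cite{Ban}, Chapter 2.

\sm

(A) {\it Fragmentation.} The group $D(\bigcup U_i)$ is generated by the groups $D(U_i)$.

(B) The group $G$ is simple (Thurston). Hence it is generated by the flows $\exp(tX)$ of
compactly supported vector fields.

(C) Let $c(t)$ be a smooth path in $G$ supported in a fixed compact set, with $c(0)=1$ and
$c'(0)=X$. Then $c(t/m)^m\to\exp(tX)$ as $m\to\infty$. This is the convergence of Euler's
method, applied to the actions on jets of all orders.

\sm

The {\it Lie algebra} of a closed subgroup $S\subset G$ is the set $\frs$ of compactly
supported fields whose flows lie in $S$. It is closed and $S$-invariant. By (C), it
contains the initial velocities of smooth paths in $S$ starting at $1$. In particular, it
is a linear space.

\sm

Let $\phi(g)=\la\pi(g)v,v\ra$ be a positive definite function on $G$, where $\phi$ and $\pi$
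need not be continuous. The vectors $w$ for which $g\mapsto\pi(g)w$ is continuous form a
closed invariant subspace. Let $v^c$ be the projection of $v$ to it. The {\it continuous
part} of $\phi$ is
$$
\phi^c(g):=\la\pi(g)v^c,v^c\ra,
$$
cf.\ \cite{dLG}. Intertwining operators and their adjoints preserve continuity of vectors,
so $\phi^c$ depends only on $\phi$. The following properties are immediate:

\sm

--- $(\phi_1+\phi_2)^c=\phi_1^c+\phi_2^c$, and $\phi^c=\phi$ if $\phi$ is continuous;

--- if $\phi$ is invariant under conjugation by a diffeomorphism of $\R^n$, then so is
$\phi^c$.

\sm

Also, if a sum of two positive definite functions is constant, then both are constant.

Let $A$ be the group of diagonal $n\times n$ matrices with positive diagonal entries. We
call a closed connected subgroup $Z\subset A$ {\it rigid} if every continuous positive
definite function on $G$ that is invariant under conjugation by $Z$ is constant.

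\sm

{\bf \punct Proof of Theorem \ref{t:sink}. Invariant positive definite functions.}
The assumption $n\ge2$ enters only through the next lemma.

\begin{lemma}\label{l:A}
The group $A$ is rigid.
\end{lemma}

{\sc Proof.} Let $\phi(g)=\la\pi(g)v,v\ra$ be continuous and $A$-invariant, with $v$ cyclic.
Then $\pi$ is continuous. The function $\ell(g)=\|\pi(g)v-v\|$ is continuous, symmetric,
subadditive, and invariant under conjugation by $A$. Let $\frs$ be the Lie algebra of the
stabilizer of $v$.

\sm

{\it Step 1. The function $\phi$ is invariant under conjugation by translations, and $\frs$
contains all compactly supported divergence-free fields.}

Fix $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. Let $F\in C_c^\infty(\R^{n-1})$ be a
function of the coordinates other than $x_i$. Consider the truncated shear
$$
X_R=F\,\chi(x_i/R)\,\partial_i .
$$
The diagonal map $x_i\mapsto x_i/R$ takes $X_R$ to $R^{-1}X_1$. Therefore
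\begin{equation}\label{e:shear}
\ell\bigl(\exp(tX_R)\bigr)=\ell\bigl(\exp(tR^{-1}X_1)\bigr)\to0
\qquad\text{as $R\to\infty$.}
\end{equation}
Given $g\in G$, choose $F=1$ on the projection of its support. For large $R$, the map
$\exp(tX_R)$ coincides with $\tau_{te_i}$ on this support. Hence (\ref{e:shear}) gives
$\phi(\tau_{te_i}g\tau_{te_i}^{-1})=\phi(g)$.

Now take a second truncated shear $Y_R=\widetilde F\chi(x_j/R)\partial_j$, where $j\ne i$
and $\widetilde F$ does not depend on $x_j$. Choose $C$ such that
$|F|,|\widetilde F|\le C$ and both functions are supported in $[-C,C]^{n-1}$. Put $r=3C$,
and let $R\ge r$ and $|t|,|u|\le1$. The map $\exp(-tX_r)\exp(tX_R)$ is the identity on the
set $|x_i|\le 2C$, which contains the support of $Y_R$. So it commutes with $\exp(uY_R)$.
For the same reason, $\exp(-uY_r)\exp(uY_R)$ commutes with $\exp(tX_r)$. Consequently,
with the convention $[g,h]=ghg^{-1}h^{-1}$,
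$$
[\exp(tX_R),\exp(uY_R)]=[\exp(tX_r),\exp(uY_r)].
$$
By (\ref{e:shear}), the right-hand side fixes $v$. Differentiating at $t=0$, we get
$X_r-\exp(uY_r)_*X_r\in\frs$. Dividing by $u$ and letting $u\to0$, we get
$[X_r,Y_r]\in\frs$. This bracket is supported in $[-C,C]^n$ and equals
\begin{equation}\label{e:ham}
(\partial_iH)\,\partial_j-(\partial_jH)\,\partial_i,\qquad\text{where $H=F\widetilde F$.}
\end{equation}
The products $F\widetilde F$ include all functions $h_1(x_1)\cdots h_n(x_n)$ with
$h_l\in C_c^\infty(\R)$. Their span is dense, so $\frs$ contains the fields (\ref{e:ham})
for all $H\in C_c^\infty(\R^n)$. By the Poincar\'e lemma with compact supports in degree
$n-1$, these fields span all compactly supported divergence-free fields. (The idea of
generating divergence-free fields by shears is familiar from \cite{And}.)

Denote by $G_0$ the group generated by the flows of these fields. It fixes $v$.

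\sm

{\it Step 2. Let a subgroup $L\subset G$ be normalized by $\tau=\tau_{e_n}$. Then the
projection $w$ of $v$ to the space of $L$-fixed vectors is fixed by $G_0$.}

Here we use Neretin's commutation argument from \cite{Ner}; compare also \cite{LR}.
By Step 1, the formula $V\pi(g)v=\pi(\tau g\tau^{-1})v$ defines a unitary operator. Let $E$
be the projection onto the $V$-fixed vectors. For $g,h\in G$ and large $m$, the maps $g$ and
$\tau^mh\tau^{-m}$ have disjoint supports. So
$$
E\,\pi(g)\,V^m\,\pi(h)\,E=E\,\pi(h)\,V^{-m}\,\pi(g)\,E .
$$
We average over $m$ and apply the mean ergodic theorem. It follows that all the operators
$E\pi(g)E$ commute.

The projection onto the $L$-fixed vectors commutes with $V$, hence $Ew=w$. Also, $w$ lies in
the closed convex hull of $\pi(L)v$, as its element of minimal norm. Thus $w$ is a limit of
convex combinations of the vectors $E\pi(h)Ev$, $h\in L$. For $g\in G_0$, the operator
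$E\pi(g)E$ fixes $v$. By commutativity it fixes $w$. Then $\la\pi(g)w,w\ra=\|w\|^2$, that
is, $\pi(g)w=w$.

\sm

{\it Step 3. The choice of $L$.} Let $\Sigma=(-1,1)^{n-1}\times\R$. For small
$\epsilon>0$, consider the embedding
$$
\psi:\Sigma\to\R^n,\qquad \psi(x)=(x_1+\epsilon x_1^2,\,x_2,\dots,x_n).
$$
It commutes with translations and dilations of the coordinate $x_n$. Let $L_0\subset G_0$
be generated by the flows of divergence-free fields with compact support in $\Sigma$. Put
$L=\psi L_0\psi^{-1}$, where the maps are extended by the identity outside $\psi(\Sigma)$.
This subgroup of $G$ is normalized by $\tau$.

Fix $\kappa\in C_c^\infty(\R^n)$ equal to $1$ on the cube $(-1,1)^n$, and set
$g_\epsilon(x)=x+\epsilon x_1^2\kappa(x)e_1$. Then $g_\epsilon=\psi$ on the cube, and
$g_\epsilon\to1$ in $G$ as $\epsilon\to0$. Let $h=\psi h_0\psi^{-1}\in L$. Choose $d\in A$
that contracts only the coordinate $x_n$ and is such that $h_1=dh_0d^{-1}\in L_0$ is
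supported in the cube. Then $dhd^{-1}=g_\epsilon h_1g_\epsilon^{-1}$ and $\ell(h_1)=0$.
Hence $\ell(h)\le2\ell(g_\epsilon)$ for all $h\in L$, and so
\begin{equation}\label{e:close}
\|w-v\|\le2\ell(g_\epsilon).
\end{equation}

{\it Step 4. The vector $w$ is fixed by $G$.} Let $\frs'$ be the Lie algebra of its
stabilizer. By Step 2, it contains all compactly supported divergence-free fields. It also
contains $\psi_*X$ for
$$
X=(\partial_nH)\,\partial_1-(\partial_1H)\,\partial_n,\qquad H\in C_c^\infty(\Sigma).
$$
The Jacobian of $\psi$ is $1+2\epsilon x_1$, therefore
$$
(\dv\psi_*X)\circ\psi=X\ln(1+2\epsilon x_1)
=\partial_n\Bigl(\frac{2\epsilon H}{1+2\epsilon x_1}\Bigr).
$$
Thus, for any $B\in C_c^\infty(\psi(\Sigma))$, we can choose $H$ such that
$B\partial_n-\psi_*X$ is divergence-free. So $B\partial_n\in\frs'$.

An orientation preserving Euclidean motion coincides with an element of $G_0$ on any given
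bounded set. To see this, cut off the primitives of the $(n-1)$-forms corresponding to
infinitesimal motions. Hence $\frs'$ is invariant under motions. A partition of unity now
shows that $\frs'$ contains all compactly supported fields. By (B), the vector $w$ is fixed
by $G$.

Letting $\epsilon\to0$ in (\ref{e:close}), we conclude that $v$ is fixed by $G$.
\hfill $\square$

\sm

{\bf \punct Proof of Theorem \ref{t:sink}. Scaling limits.} Fix a free ultrafilter $\cU$ on
$\mathbb N$. Let $Z\subset A$ be a rigid subgroup. Let $a_k$ be diffeomorphisms of $\R^n$,
not necessarily linear, such that
\begin{equation}\label{e:ak}
\text{$a_k$ commute with $Z$, and $a_k(x)\to0$ uniformly on compact sets.}
\end{equation}
For $g\in G$ and $y\in\R^n$, put
$$
g_{k,y}:=\tau_y\,a_k\,g\,a_k^{-1}\,\tau_y^{-1}.
$$
This is a small copy of $g$ placed at the point $y$. The limit in the next lemma is similar
to the scaling limits of states in \cite{BV}, with an additional average over $y$.

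\begin{lemma}\label{l:scale}
Let $\rho$ be a representation of $G$ in $\cH$, let $\xi\in\cH$, and let
$\Omega\subset\R^n$ be a ball. Then the continuous part of the positive definite function
$$
\phi(g)=\lim_{k\to\cU}\int_\Omega\la\rho(g_{k,y})\xi,\xi\ra\,dy
$$
is constant.
\end{lemma}

{\sc Proof.} In the space $L^2(\R^n,\cH)$, consider the representations $\rho_k$ of $G$ and
the shifts $\sigma_p$ given by
$$
\bigl(\rho_k(g)F\bigr)(y)=\rho(g_{k,y})F(y),\qquad (\sigma_pF)(y)=F(y+p).
$$
Let $\Phi(g)$ be the weak limit of $\rho_k(g)$ along $\cU$. Clearly,
$\Phi(g)^*=\Phi(g^{-1})$. The proof rests on the following identity.

{\it If $b\in G$ coincides with a matrix $z\in Z$ on a nonempty open set, then}
\begin{equation}\label{e:key}
\Phi(b)\,\Phi(g)=\Phi(zgz^{-1})\,\Phi(b)\qquad\text{\it for all $g\in G$.}
\end{equation}

Indeed, let $b=z$ on an open set $O$. Take $p\in O$ and put $p_j=a_j(p)$, so that
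$p_j\to0$. Fix $j$. On the set $y+a_j(O)$, the map $b_{j,y}$ coincides with
$\tau_yz\tau_y^{-1}$. For large $k$, uniformly in $y$, this set contains the support of
$g_{k,y+p_j}$. Since $z$ commutes with $a_k$, we obtain
$$
b_{j,y}\;g_{k,\,y+p_j}\;b_{j,y}^{-1}=(zgz^{-1})_{k,\,y+zp_j}.
$$
We apply $\rho$ and pass to the limit in $k$. This gives
$$
\rho_j(b)\cdot\sigma_{p_j}\Phi(g)\sigma_{p_j}^{-1}
=\sigma_{zp_j}\Phi(zgz^{-1})\sigma_{zp_j}^{-1}\cdot\rho_j(b).
$$
As $j\to\infty$, the two factors containing shifts converge strongly, together with their
adjoints, to $\Phi(g)$ and $\Phi(zgz^{-1})$ respectively. So the weak limit in $j$ along
$\cU$ is (\ref{e:key}).

\sm

Any $b\in G$ coincides with $z=1$ outside a compact set. Hence the operators $\Phi(g)$
generate a commutative von Neumann algebra. Now (\ref{e:key}) says that
\begin{equation}\label{e:range}
\Phi(g)=\Phi(zgz^{-1})\quad\text{on the range of $\Phi(b)$, for all $g\in G$.}
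\end{equation}

Choose matrices $\Lambda_1,\dots,\Lambda_m$ generating a dense additive subgroup of the Lie
algebra of $Z$. Take $m$ balls with disjoint closures and a compactly supported field $X$
that equals $\Lambda_ix$ on the $i$-th ball. Put $b_t=\exp(tX)$. For small $t$, the map
$b_t$ coincides with $e^{t\Lambda_i}$ near the center of the $i$-th ball.

Fix $N$. Let $t>0$ be so small that this holds for $b_t,b_{2t},\dots,b_{Nt}$. Let $\Pi$ be
the projection onto the closed span of the ranges of $\Phi(b_{jt})$, $1\le j\le N$. It
belongs to our commutative algebra. We have $\phi(g)=\la\Phi(g)F,F\ra$, where $F=\xi$ on
$\Omega$ and $F=0$ elsewhere. So $\phi=\phi_1+\phi_2$, with
$$
\phi_1(g)=\la\Phi(g)\Pi F,\Pi F\ra,\qquad
\phi_2(g)=\la\Phi(g)(1-\Pi)F,(1-\Pi)F\ra .
$$
Both functions are limits of positive definite functions, hence are positive definite.

Each $j\le N$ divides $N!$. Therefore, by (\ref{e:range}), the function $\phi_1$ is
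invariant under conjugation by the matrices $e^{N!\,t\Lambda_i}$. These generate a dense
subgroup of $Z$. By continuity, $\phi_1^c$ is $Z$-invariant. By rigidity, it is constant.

Write $\phi_2(g)=\la\pi(g)v,v\ra$. Since $\phi_1^c$ is constant,
$$
\ell(g):=\|\pi(g)v^c-v^c\|
=\bigl(2\phi^c(1)-2\,\mathrm{Re}\,\phi^c(g)\bigr)^{1/2}.
$$
Thus $\ell$ is a continuous function that does not depend on $N$ or $t$. Next,
$\phi_2(b_{jt})=0$ for $1\le j\le N$. So the vectors $\pi(b_{jt})v$, $1\le j\le N$, are
pairwise orthogonal, and their mean has norm at most $(\phi(1)/N)^{1/2}$. The same bound
holds for its projection, which is the mean of the vectors $\pi(b_{jt})v^c$. Hence, for any
$g\in G$,
$$
\ell(g)\le2\|v^c\|\le2\bigl(\phi(1)/N\bigr)^{1/2}+2\max_{1\le j\le N}\ell(b_{jt}).
$$
Letting first $t\to0$ and then $N\to\infty$, we get $\ell=0$. \hfill $\square$

\begin{lemma}\label{l:weak}
Let $Z$ be rigid and let $a_k$ satisfy {\rm(\ref{e:ak})}. Let $\rho$ be a representation of
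$G$, and let $U_k$ be unitary operators such that
$$
U_k\,\rho(g)\,U_k^{-1}=\rho(a_kga_k^{-1}),\qquad g\in G.
$$
Let $T$ be the weak limit of $U_k^{-1}$ along $\cU$. Then the range of $T$ consists of
$G$-fixed vectors.
\end{lemma}

{\sc Proof.} Let $\kappa$ be the cut-off function used above, and let $\Omega$ be a small
ball centered at $0$. The maps $h_y(x)=x+\kappa(x)y$, $y\in\Omega$, lie in $G$, depend
continuously on $y$, and coincide with $\tau_y$ on $(-1,1)^n$. For a given $g$ and large
$k$, we have $g_{k,y}=h_ya_kga_k^{-1}h_y^{-1}$.

Fix a vector $\xi$, and let $G$ act in $L^2(\Omega,\cH)$ pointwise by $\rho$. The function
$\phi$ of Lemma \ref{l:scale} is
$$
\phi(g)=\lim_{k\to\cU}\la\rho(g)F_k,F_k\ra,\qquad
\text{where $F_k(y)=U_k^{-1}\rho(h_y)^{-1}\xi$.}
$$
The vectors $F_k$ converge weakly along $\cU$ to $F_\infty(y)=T\rho(h_y)^{-1}\xi$. Therefore
$$
\phi(g)=\la\rho(g)F_\infty,F_\infty\ra
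+\lim_{k\to\cU}\la\rho(g)(F_k-F_\infty),F_k-F_\infty\ra .
$$
Both terms are positive definite, and the first is continuous. So the first term is a
positive definite summand of the constant function $\phi^c$. It is therefore constant, that
is, $\rho(g)F_\infty=F_\infty$. Since $F_\infty(y)$ is continuous in $y$, we may put $y=0$.
We get $\rho(g)T\xi=T\xi$. \hfill $\square$

\begin{lemma}\label{l:one}
Let all diagonal entries of $\delta\in A$ be less than $1$. Then the one-parameter group
$\{\delta^t\}_{t\in\R}$ is rigid.
\end{lemma}

{\sc Proof.} Let $\la\rho(g)v,v\ra$ be continuous and invariant under this group, with $v$
cyclic. The formula $U_k\rho(g)v=\rho(\delta^kg\delta^{-k})v$ defines unitary operators
fixing $v$. By Lemma \ref{l:A}, we can apply Lemma \ref{l:weak} with $Z=A$ and
$a_k=\delta^k$. So the vector $v=Tv$ is fixed by $G$. \hfill $\square$

\sm

{\sc Remark.} In particular, the group of positive scalar matrices is rigid. So Lemma
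\ref{l:scale} holds for every sequence of invertible matrices $a_k\to0$. In this sense, no
representation of $G$ has a nontrivial continuous scaling limit. \hfill $\boxtimes$

\sm

{\bf \punct End of the proof of Theorem \ref{t:sink}.} First let the sink be a fixed point.
We use the Poincar\'e--Dulac--Sternberg normal form (\cite{Ste}, see also \cite{KH},
\S6.6):

{\it Near a fixed point at which all eigenvalues have modulus $<1$, a
$C^\infty$-diffeomorphism is $C^\infty$-conjugate to a polynomial map $a$, $a(0)=0$, that
commutes with the semisimple part of its differential at $0$.}

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues. In complex eigencoordinates $\zeta$ of
the semisimple part, the $i$-th component of $a$ contains only monomials
$\prod\zeta_l^{m_l}$ with $\lambda_i=\prod\lambda_l^{m_l}$. Let $\delta$ be the linear map
multiplying $\zeta_i$ by $|\lambda_i|$. It is real and diagonalizable over $\R$, so after a
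linear change of coordinates $\delta\in A$. Since $|\lambda_i|=\prod|\lambda_l|^{m_l}$, the
map $a$ commutes with $\delta^t$ for all real $t$.

Near $0$, the map $a$ is a diffeomorphism onto a neighborhood of $0$, and $a^k\to0$
uniformly. For large $t$, the map $\delta^t$ sends any given compact set into any given
neighborhood of $0$. Hence the identity $a=\delta^{-t}a\delta^t$ shows that $a$ is a
diffeomorphism of $\R^n$ and that $a^k\to0$ uniformly on compact sets. The local conjugacy
$\gamma$ extends, by the formula $\gamma=f^{-k}\gamma a^k$, to a diffeomorphism
$\R^n\to W$ conjugating $a$ to $f$. It identifies $G$ with $D(W)$.

By Lemma \ref{l:one}, we can apply Lemma \ref{l:weak} with
$$
Z=\{\delta^t\},\qquad a_k=a^k,\qquad U_k=\rho(f^k).
$$
We get $(1-P_W)T=0$. The ultrafilter was arbitrary, so $(1-P_W)\rho(f^{-k})\to0$ weakly as
$k\to+\infty$.

If the sink has period $m$, we apply this to $f^m$ at each point of the orbit. Any weak
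limit point of $\rho(f^{-k})$ has the form $T\rho(f^{-r})$, where $T$ is a weak limit point
of $\rho(f^{-mk})$ and $0\le r<m$. By (A), its range is fixed by $D(W)$, and we reach the
same conclusion.

Finally, $P_W$ commutes with $\rho(f)$. Taking adjoints, we get the statement for positive
powers of $f$. \hfill $\square$

\sm

{\bf \punct Proof of Theorem \ref{t:MS}.} We call a closed set $C\subset M$ {\it thin} if
it is covered by countably many compact sets, each lying in a coordinate hyperplane of some
chart.

\begin{lemma}\label{l:thin}
If $C$ is thin, then $P_{M\setminus C}=P_M$.
\end{lemma}

{\sc Proof.} Let $\xi$ be fixed by $D(M\setminus C)$, and put
$\ell(g)=\|\rho(g)\xi-\xi\|$. By (A), there is a largest open set $U$ such that $D(U)$ fixes
$\xi$. Suppose that $C_0=M\setminus U$ is nonempty. It is a closed subset of $C$. By
Baire's theorem, there is a chart $(-3,3)^n$, centered at a point of $C_0$, in which $C_0$
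lies in the hyperplane $x_1=0$.

For small $t>0$, choose $h_t\in\Diff(M)$ equal to $\tau_{te_1}$ on $[-2,2]^n$, in such a way
that $h_t\to1$ as $t\to0$. Let $B_t=(-t,t)\times(-1,1)^{n-1}$. Then
$h_t^{-1}(B_t)\subset U$, hence $\ell\le2\ell(h_t)$ on the group $D(B_t)$.

There is $r_t\in D(U)$ sending the cube $(-1,1)^n$ into $B_t$. Indeed, take a field parallel
to $e_1$, supported away from the hyperplane and directed towards it from both sides, that
does not vanish on $[-1,1]^n\cap\{|x_1|\ge t/2\}$, and follow it for a long time. For
$g\in D\bigl((-1,1)^n\bigr)$, we get
$$
\ell(g)=\ell(r_tgr_t^{-1})\le2\ell(h_t)\to0 .
$$
So the cube lies in $U$, which is a contradiction. \hfill $\square$

\sm

Let $W$ be the union of the basins of all sinks of $f$. Its complement is a finite union of
stable manifolds of dimension $<n$. These are immersed submanifolds, so the complement is
thin and $P_W=P_M$. By Theorem \ref{t:sink} and (A), any weak limit point $T$ of
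$\rho(f^k)$, $|k|\to\infty$, satisfies $T=P_WT$. On the other hand, $P_M\rho(f^k)=P_M$ for
all $k$. Hence $T=P_MT=P_M$. \hfill $\square$

\sm

{\bf \punct Proof of Theorem \ref{t:flag}.} Choose a minimal parabolic subgroup in $Q$, and
let $f\in K$ be the exponential of an interior element of the corresponding positive Weyl
chamber. The tangent space to $K/Q$ at the base point is a sum of negative root spaces. So
the base point is a sink of $f$. Let $W$ be its basin.

By Theorem \ref{t:sink}, a $K$-fixed vector is fixed by $D(W)$. It is therefore fixed by
$D(hW)$ for all $h\in K$. The sets $hW$ cover $M$, and we apply (A). \hfill $\square$

\sm

{\bf \punct Proof of Theorem \ref{t:state}.} Put the algebra in its standard form
\cite{Haa}. The automorphisms $\alpha_g$ are then implemented by a canonical unitary
representation, which is continuous by our assumption. Normal states correspond
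bijectively and equivariantly to unit vectors of the positive cone. By Theorem \ref{t:MS},
a vector fixed by a Morse--Smale diffeomorphism is fixed by $\Diff(M)$. \hfill $\square$

\sm

{\bf \punct Proof of Theorem \ref{t:BMS}.} A boost is Morse--Smale, so our vector $\xi$ is
fixed by $\Diff(S^2)$. Hence the function $\ell(\theta)=\|\rho(\theta)\xi-\xi\|$ on
$\mathcal T$ is $\Diff(S^2)$-invariant.

Fix a positive $\theta_0\in\mathcal T$ with $\int\theta_0^{-2}=1$. By Moser's theorem
\cite{Mos}, area forms of equal total area lie in one orbit of $\Diff(S^2)$. So for any
positive $\theta$,
$$
\ell(\theta)=\ell(c\,\theta_0),\qquad
\text{where $c=\Bigl(\int_{S^2}\theta^{-2}\Bigr)^{-1/2}$.}
$$
Let $\theta\ge0$ vanish on a nonempty open set. We apply this formula to
$\theta+\epsilon\theta_0$. As $\epsilon\to0$, the constant $c$ tends to $0$. By continuity,
$\ell(\theta)=0$.

A density supported in a small disk is a difference of two such densities $\theta$. By a
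partition of unity, these generate $\mathcal T$. Hence $\xi$ is fixed by $\mathcal T$.
\hfill $\square$

\end{document}
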